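\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\wdth}{wd}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\bb}{\mathbf b}
\newcommand{\tK}{\widetilde K}

\title{Local Pl\"ucker formulas and lifts of tropical bitangents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We determine the tropicalization of the bitangents of a smooth plane curve over a valued field of residue characteristic zero. The degree is arbitrary, the tropical curve need not be smooth, and nothing is assumed to be generic. A local formula counts the tangency points over each point of any Berkovich skeleton. A second formula expresses the tropicalized product of the bitangent lines as an integral over a finite tree, in terms of degrees and Euler characteristics. Both extend to singular curves, where they count bitangents minus nodes. As an application, we find the limits of the tangency points when a curve acquires arbitrary singularities and multiple components other than lines.
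\end{abstract}
\maketitle

\section{Introduction}

We study the lifting problem for tropical bitangents: given a plane curve over a valued field, how many of its bitangents have a prescribed tropicalization? We answer this with local versions of Pl\"ucker's formula that hold for every curve.

The problem has mostly been studied for quartics. A smooth tropical quartic has seven classes of bitangents \cite{BLMPR}, and each class accounts for four of the $28$ algebraic ones \cite{CJ,JL,LM}. Len and Markwig \cite{LM} found which members of a class lift, and computed local lifting multiplicities in any degree. Their method has led to real and arithmetic counts for quartics \cite{CM,MPS}, and to lifting theorems for tritangents of space sextics \cite{CLMR,CMR}. It solves equations for initial terms, and requires a smooth tropical curve and generic coefficients. Removing tropical smoothness was proposed in \cite{LM}, already for quartics. Lee and Len \cite{LL} treat classes of bitangents of non-smooth tropical quartics using theta characteristics, a tool that does not apply in higher degree.

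Our first result needs neither hypothesis. Each point $x$ of a skeleton of the curve comes with preferred linear coordinates, namely those in which the corresponding component does not reduce to a point or a line. We reduce the curve and its dual in these coordinates.

\begin{theorem*}[See Theorem \ref{thm-points}]
Let $C$ be a smooth plane curve of degree $d$ and class $m=d(d-1)$ over a valued field of residue characteristic zero, and let $\Gamma$ be any skeleton of $C$. The number of tangency points of bitangents that retract to $x\in\Gamma$ is
\[
(m-9)\,m(x)-(d-9)\,d(x)-\sum_{\nu}\bigl(w^*_\nu-w_\nu-3b_\nu+6a_\nu\bigr).
\]
Here $d(x)$ and $m(x)$ are the parts of the degree and the class carried by $x$, and $\nu$ runs over the edges at $x$. The integers $0<a_\nu<b_\nu$ are the slopes of linear forms along $\nu$. The integers $w_\nu$ and $w^*_\nu$ are read off from the Newton polygons of the reductions of $C$ and its dual.
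\end{theorem*}

On a suitable skeleton, $x$ determines both the tropical tangency point and the tropical line. The theorem therefore gives the lifting multiplicity of every such pair (Corollary \ref{cor-lifting}). It also has a classical consequence (Corollary \ref{cor-limit}). Suppose that smooth curves degenerate to a curve that contains no line, but may be arbitrarily singular and nonreduced. Then the limit of the tangency points is given explicitly by the limit curve and the limit of the duals. This extends multiplicities that Caporaso and Sernesi \cite{CS} found for singular quartics.

Our second result describes all the lines at once, using topological data only. For a ball $\bb$ in the plane, let $\mu(\bb)$ and $\chi(\bb)$ be the degree and the Euler characteristic of $C\cap\bb$. For a form $g$, let $v(g)$ be the least valuation of its coefficients.

\begin{theorem*}[See Theorem \ref{thm-lines}]
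Let $f$ and $f^*$ be equations of $C$ and its dual, and let $B$ be the product of the bitangent lines. There is a constant $c$ such that, after every linear change of coordinates of determinant one,
\[
2v(B)=d(2d-3)\,v(f^*)-(d^2-9)\,v(f)+\int(\mu-\chi)(3-\chi)\,d\bb+c .
\]
The integrand is supported on a finite metric tree of balls.
\end{theorem*}

Diagonal changes of coordinates give the tropical polynomial of $B$, and hence every tropical bitangent with its lifting multiplicity.

The main difficulty for general curves is that several sheets of $C$ may have the same reduction. The equations for initial terms then have infinitely many solutions. We show that such parallel sheets make equal contributions to the gradients of $f$ and $f^*$, so that they cancel in a quotient. The argument is symmetric in the curve and its dual, and we give it for all irreducible curves. For singular curves it reduces the lifting problem for bitangents to the lifting problem for self-intersections; see \cite{LS} for a related problem.

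Several ingredients come from earlier work. Ilten and Len \cite{IL} suggested detecting tropical bitangents by duality, and Yuran \cite{Yu} used the tropical fan of the dual to count bitangents of generic curves with a given Newton polygon. The preferred coordinates are the aspects of a limit linear series \cite{EH}. The formula for flexes in Theorem \ref{thm-points} is essentially known \cite{EH,BL,AGR}. Expansions on a generic disc go back to Dwork \cite{DGS}, and measuring curvature at several scales by polar curves appears in \cite{GT}. We do not count real lifts, and we do not determine which two tangency points on a skeleton belong to the same line.

Section \ref{sec-prelim} introduces coordinates, skeleta and generic points. Section \ref{sec-points} treats tangency points, and Section \ref{sec-lines} treats lines. In Section \ref{sec-examples} we apply both formulas to singular and multiple curves.

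\section{Preliminaries}\label{sec-prelim}

Let $K$ be an algebraically closed, spherically complete valued field with value group $\RR$, valuation ring $\OO$, and residue field $k$ of characteristic zero. Every field with a real valuation and residue characteristic zero embeds in such a field. For instance, the complex Puiseux series embed in the Hahn series. We fix a homomorphism $s\mapsto t^s$ with $\val t^s=s$. A bar denotes reduction.

\subsection{Plane curves and their duals}

Let $C=V(f)$ be an irreducible plane curve of degree $d\ge2$ over $K$, and let $C^*=V(f^*)$ be its dual, of degree $m$. They have a common normalization $X$, with maps $p\colon X\to C$ and $\gamma\colon X\to C^*$. We use the same letters for vectors of homogeneous coordinates, and put $L=p^*\OO(1)$ and $M=\gamma^*\OO(1)$.

Let $R$ be the ramification divisor of $p$, and let $N$ be the conductor divisor of $C$. Define $R^*$ and $N^*$ in the same way for $\gamma$, and set
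\[
Z=N-2R,\qquad Z^*=N^*-2R^*.
\]
An ordinary node contributes its two preimages to $Z$, and an ordinary cusp contributes nothing. Dually, $R^*$ is the divisor of flexes and $Z^*$ is the divisor of \emph{tangency points}. An ordinary bitangent contributes its two points of contact to $Z^*$, an ordinary flex contributes nothing, and a hyperflex contributes its point twice. In general, the multiplicity of a line as a bitangent is half the degree of the part of $Z^*$ lying over it. If $C$ is smooth, then $R=Z=0$.

Let $'$ be a nonzero $K$-derivation of $K(X)$. We define scalars by
\[
\nabla f(p)=\theta\,\gamma,\qquad \nabla f^*(\gamma)=\theta^*p,\qquad
p\wedge p'=\alpha\,\gamma,\qquad \gamma\wedge\gamma'=\alpha^*p,
\]
where $\wedge$ is the cross product, and we put
\[
\kappa=\frac{\alpha^*}{\alpha},\qquad \sigma=\frac{\theta^*}{\theta\,\kappa^3}.
\]
These do not depend on the derivation, and they are invariant under changes of coordinates of determinant one.

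\begin{lemma}\label{lem-sections}
The expressions $\kappa$ and $\sigma$ are rational sections of $L^{-3}\otimes M^3$ and $L^{9-d}\otimes M^{m-9}$. Their divisors are $R^*-R$ and $Z^*-Z$.
\end{lemma}

\begin{proof}
The line bundles are found by rescaling $p$ and $\gamma$. In terms of a local parameter, $\alpha$ has divisor $R$. In affine coordinates, $dx/f_y$ generates the dualizing sheaf of $C$, so it has divisor $-N$. Hence $\ddiv\theta=N+R$. By biduality, the same holds for $\alpha^*$ and $\theta^*$.
\end{proof}

Taking degrees gives Pl\"ucker's formula $\deg(Z^*-Z)=(m-9)m-(d-9)d$.

\subsection{Frames and balls}

A \emph{frame} $\Phi$ is a homothety class of $\OO$-lattices in $K^3$. We always represent it by a basis of determinant one, rescaling the basis if necessary, and we use the dual basis for lines. A vector over a valued extension of $K$ is \emph{primitive} if the least valuation of its coordinates is zero.

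For a form $g$, let $v_\Phi(g)$ be the least valuation of its coefficients, and let $\bar g$ be the reduction of $t^{-v_\Phi(g)}g$. We write $\bar C=V(\bar f)$ and $\bar C^*=V(\bar f^*)$. A point $P=(P_1,P_2)\in\RR^2$ gives the frame $(t^{-P_1}e_1,t^{-P_2}e_2,e_3)$, where the $e_i$ are the standard basis. In this frame,
\begin{equation}\label{eq-trop}
v_P(g)=-\Trop(g)(P)+\tfrac13\deg(g)\,(P_1+P_2),
\end{equation}
where $\Trop(g)$ is the tropical polynomial in the max convention.

For primitive vectors $y,z$, let $\delta(y,z)=\val(y\wedge z)$. The \emph{ball} of depth $s\ge0$ around $z$ is
\[
\bb(z,s)=\{y:\delta(y,z)>s\}.
\]
It is \emph{rational} if $z$ can be chosen over $K$. In that case, complete $z$ to a basis $(e_1,e_2,z)$ of $\Phi$, and let $\Phi_\bb$ be the frame $(t^se_1,t^se_2,z)$. In this frame, $\bb$ is the residue class of $(0:0:1)$. Taking reductions in $\Phi_\bb$, we let
\begin{itemize}
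\item $\mu(\bb)$ be the multiplicity of $\bar C$ at $(0:0:1)$;
\item $e(\bb)$ be the multiplicity of the line dual to $(0:0:1)$ as a component of $\bar C^*$.
\end{itemize}
Equivalently, $\mu$ and $e$ are the right derivatives in $s$ of the least valuations of the coefficients of $f(t^sx_1,t^sx_2,x_3)$ and $f^*(\ell_1,\ell_2,t^s\ell_3)$. For a function $Q$ on rational balls, we write
\[
\int_\Phi Q\,d\bb=\int_0^\infty\sum_{\bb\text{ of depth }s}Q(\bb)\,ds .
\]

\subsection{Skeleta}

We refer to \cite{BPR} for Berkovich curves. By our choice of $K$, every point $x\in X^{\mathrm{an}}\setminus X(K)$ has type $2$. It is a valuation $\val_x$ on $K(X)$ whose residue field is the function field of a smooth projective curve $X_x$ over $k$. The tangent directions at $x$ are the points $\nu\in X_x$. The slope of $y\mapsto\val_y h$ in the direction $\nu$ is $\ord_\nu\bar h$, where $\bar h$ is the reduction of $t^{-\val_xh}h$.

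Let $\Gamma$ be a skeleton, possibly with infinite legs towards marked points, and let $\tau$ be the retraction to $\Gamma$. By the slope formula \cite[Theorem 5.15]{BPR}, every $h\in K(X)^\times$ satisfies
\begin{equation}\label{eq-slope}
(\tau_*\ddiv h)(x)=-\sum_{\nu\in T_x\Gamma}\ord_\nu\bar h .
\end{equation}

The valuation $\lambda\mapsto\val_x\langle\lambda,p\rangle$ on linear forms has an orthonormal basis. Hence there is a unique frame $\Phi_x$ in which the image of $\bar p\colon X_x\to\PP^2_k$ is not contained in a line.

\subsection{How to locate tangency points?}\label{sec-generic}

By Lemma \ref{lem-sections} and \eqref{eq-slope}, it is enough to compute valuations of $\sigma$. We do so at points whose tangent passes through a generic point, and we differentiate with respect to that point.

Give $K(o_1,\dots,o_n)$ the Gauss valuation, so that the $\bar o_j$ are algebraically independent over $k$. Let $F$ be its completion, and let $\tK$ be the algebraic closure of $F$. The derivations $\partial_j=\partial/\partial o_j$ extend to $F$ by continuity, and then uniquely to $\tK$.

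\begin{lemma}\label{lem-derivation}
For $u\in\tK\setminus K$ we have $\min_j\val\partial_ju=\max_{c\in K}\val(u-c)$. In particular, $\val\partial_ju\ge\val u$ for all $u\in\tK$.
\end{lemma}

\begin{proof}
The inequality $\val\partial_ju\geq\val u$ is clear on $F$. The value group is divisible and the residue characteristic is zero, so every finite extension of $F$ is unramified. Its valuation ring is therefore $\OO_F[w]$, where the minimal polynomial $g$ of $w$ has $g'(w)$ a unit. Differentiating $g(w)=0$ shows that $\partial_jw$ is integral. This proves the inequality on $\tK$.

By spherical completeness, the maximum is attained at some $c$. Call it $\rho$. The residue of $t^{-\rho}(u-c)$ does not lie in $k$. In characteristic zero, it is therefore not killed by all the induced derivations $\partial/\partial\bar o_j$.
\end{proof}

Now fix a frame $\Phi$, take $n=3$, and let $o=(o_1,o_2,o_3)$ in a basis of $\Phi$. Then $\val g(o)=v_\Phi(g)$ for every form $g$ over $K$. The coordinates of $o$ remain generic in any other basis of $\Phi$.

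There are $m$ distinct points $r_1,\dots,r_m\in C(\tK)$ whose tangent passes through $o$. None of them is defined over $K$, so all are smooth points. We represent them by primitive vectors. Since $\bar r_i\in\bar C$ and $\bar o\notin\bar C$, the tangent lines $\ell_i=o\wedge r_i$ are primitive as well. By Gauss's lemma,
\begin{equation}\label{eq-factor}
f^*(o\wedge w)=c_o\prod_{j=1}^m\det(o,r_j,w),\qquad \val c_o=v_\Phi(f^*).
\end{equation}
The \emph{depth} of $r_i$ is $\rho_i=\max_{z\in\PP^2(K)}\delta(r_i,z)$. Thus $\bb(r_i,s)$ is rational exactly when $s<\rho_i$. Applying Lemma \ref{lem-derivation} to affine coordinates gives
\begin{equation}\label{eq-depth}
\rho_i=\min_j\val(r_i\wedge\partial_jr_i).
\end{equation}

\section{Lifting tangency points}\label{sec-points}

\subsection{The local formula}

Let $x$ be a point of type $2$. We work in the frame $\Phi_x$. Choose $u\in K(X)$ with $\val_xu=0$ and nonconstant residue. By Lemma \ref{lem-derivation} with $n=1$, the derivation $d/du$ preserves the valuation ring of $x$. Hence $\bar\gamma=\bar p\wedge\bar p'$ is the Gauss map of $\bar p$.

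Given $\nu\in X_x$, choose a basis $(e_0,e_1,e_2)$ of $\Phi_x$ in which the coordinates of $\bar p$ vanish at $\nu$ to orders $0<a_\nu<b_\nu$. The coordinates of $\bar\gamma$ then vanish to orders $b_\nu$, $b_\nu-a_\nu$ and $0$. We define
\begin{align*}
w_\nu&=\text{the least weight of a monomial of $\bar f$, for the weights }(0,a_\nu,b_\nu),\\
w^*_\nu&=\text{the least weight of a monomial of $\bar f^*$, for the weights }(b_\nu,b_\nu-a_\nu,0),\\
\varepsilon_\nu&=w_\nu^*-w_\nu-3b_\nu+6a_\nu .
\end{align*}

Suppose that $x$ lies on a skeleton $\Gamma$. Choose a primitive linear form $\lambda$ and a primitive vector $z$ such that $\langle\bar\lambda,\bar p\rangle$ and $\langle\bar\gamma,\bar z\rangle$ vanish at no $\nu\in T_x\Gamma$. Let $d(x)$ and $m(x)$ be the numbers of zeros of $\langle\lambda,p\rangle$ and $\langle\gamma,z\rangle$ that retract to $x$. By \eqref{eq-slope}, they do not depend on $\lambda$ and $z$.

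\begin{theorem}\label{thm-points}
Let $C$ be an irreducible plane curve of degree $d\geq2$, and let $\Gamma$ be a skeleton of its normalization. At every point $x\in\Gamma$ of type $2$,
\begin{align*}
\tau_*(Z^*-Z)(x)&=(m-9)\,m(x)-(d-9)\,d(x)-\sum_{\nu\in T_x\Gamma}\varepsilon_\nu,\\
\tau_*(R^*-R)(x)&=3m(x)-3d(x)-\sum_{\nu\in T_x\Gamma}(b_\nu-2a_\nu).
\end{align*}
\end{theorem}

The theorem rests on the following computation, which we prove in Subsection \ref{sec-key}.

\begin{proposition}\label{prop-key}
Let $\Phi$ be any frame. At $p=r_i$ and $\gamma=\ell_i$, we have
\[
\val\kappa=-\rho_i,\qquad
\val\sigma=v_\Phi(f^*)-v_\Phi(f)+\int_0^{\rho_i}(e-\mu+3)\bigl(\bb(r_i,s)\bigr)\,ds .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm-points}]
We first show that, at any point $y$ of type $2$, with $p$ and $\gamma$ primitive in $\Phi_y$,
\begin{equation}\label{eq-own}
\val_y\kappa=0,\qquad \val_y\sigma=v_{\Phi_y}(f^*)-v_{\Phi_y}(f).
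\end{equation}
Take a derivation $d/du$ at $y$ as above. Extend $\val_y$ to $K(X)(\xi,\eta)$ by the Gauss valuation, and put $o=\xi p+\eta p'$. The Jacobian of $\bar o$ with respect to $\bar\xi,\bar\eta,\bar u$ is $\bar\eta\det(\bar p,\bar p',\bar p'')$. This Wronskian is nonzero, because the coordinates of $\bar p$ are linearly independent over $k$.

So $o$ is a generic point of $\Phi_y$, and $K(X)(\xi,\eta)$ embeds isometrically in $\tK$. The tangent at $p$ passes through $o$, so $p$ is one of the $r_i$. Its depth is zero because $\bar p$ is nonconstant. Proposition \ref{prop-key} now gives \eqref{eq-own}.

Next fix a direction $\nu$ at $x$, and drop it from the notation. In the basis adapted to $\nu$, normalize $p_0=\gamma_2=1$. Let $y$ lie at a small distance $s$ from $x$ in the direction $\nu$. At $y$, the coordinates of $p$ have valuations $0,as,bs$, and their reductions are monomials of degrees $0,a,b$. Therefore $\Phi_y$ has the basis
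\[
t^{-(a+b)s/3}\,(e_0,\ t^{as}e_1,\ t^{bs}e_2).
\]
In this basis, $p$ has valuation $(a+b)s/3$ and $\gamma$ has valuation $(2b-a)s/3$. Moreover,
\begin{align*}
v_{\Phi_y}(f)&=v_{\Phi_x}(f)+s\bigl(w-d(a+b)/3\bigr),\\
v_{\Phi_y}(f^*)&=v_{\Phi_x}(f^*)+s\bigl(w^*-m(2b-a)/3\bigr).
\end{align*}
By \eqref{eq-own} and the homogeneity of $\sigma$, the slope of $\val_y\sigma(p,\gamma)$ is
\[
\Bigl(w^*-m\tfrac{2b-a}3\Bigr)-\Bigl(w-d\tfrac{a+b}3\Bigr)+(m-9)\tfrac{2b-a}3-(d-9)\tfrac{a+b}3=\varepsilon_\nu .
\]
In the same way, the slope of $\val_y\kappa(p,\gamma)$ is $(2b-a)-(a+b)=b-2a$.

Consider the rational functions
\begin{equation}\label{eq-h}
h=\sigma\,\langle\lambda,p\rangle^{d-9}\langle\gamma,z\rangle^{9-m}
\qquad\text{and}\qquad
\kappa\,\langle\lambda,p\rangle^{3}\langle\gamma,z\rangle^{-3}.
\end{equation}
By the choice of $\lambda$ and $z$, their slopes along $\nu\in T_x\Gamma$ are $\varepsilon_\nu$ and $b_\nu-2a_\nu$. The theorem follows from \eqref{eq-slope} and Lemma \ref{lem-sections}.
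\end{proof}

We draw three consequences. The first concerns tropical bitangents in $\RR^2$.

\begin{corollary}\label{cor-lifting}
Let $C$ be smooth, and let $\Gamma$ have legs towards all zeros of the standard coordinates of $p$ and $\gamma$. Let $\Lambda$ be a tropical line and $P\in\RR^2$. The number of pairs consisting of a bitangent and one of its tangency points that tropicalize to $(\Lambda,P)$ is
\[
\sum_x\Bigl((m-9)\,m(x)-(d-9)\,d(x)-\sum_{\nu\in T_x\Gamma}\varepsilon_\nu\Bigr),
\]
where $x$ runs over the points of $\Gamma$ with $\Trop p(x)=P$ and $\Trop\gamma(x)=\Lambda$.
\end{corollary}

\begin{proof}
Ratios of coordinates are invertible on each open disc in the complement of $\Gamma$, so they have constant valuation there. Hence both tropicalizations factor through $\tau$.
\end{proof}

Along an edge the formula simplifies. Given $0<a<b$, let $\wdth(g)$ be the difference between the largest and the least weight of a monomial of $g$, for the weights $(0,a,b)$.

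\begin{corollary}\label{cor-edge}
Suppose that $X_x=\PP^1$, that $\bar p=(1:u^a:u^b)$ in some basis of $\Phi_x$, that $T_x\Gamma=\{0,\infty\}$, and that $d(x)=m(x)=b$. Then
\[
\tau_*(Z^*-Z)(x)=\wdth(\bar f^*)-\wdth(\bar f).
\]
\end{corollary}

\begin{proof}
The orders at $\infty$ are $0<b-a<b$, so the terms $6a_\nu-3b_\nu$ cancel. Moreover, $w_0+w_\infty=db-\wdth(\bar f)$ and $w_0^*+w_\infty^*=mb-\wdth(\bar f^*)$.
\end{proof}

The two widths are the stable intersection numbers of the edge with the tropicalizations of $C^*$ and $C$ in this basis. So the formula is a difference of two tropical self-intersection numbers, whether or not the intersections are transverse.

Finally, fix a frame $\Phi$. Let $\beta$ be a branch of the reduced curve underlying $\bar C$ that does not lie on a line. Define $\varepsilon_\beta$ by the same formula as $\varepsilon_\nu$, using the normalization of $\beta$ in place of $\bar p$. Let $n_\beta$ be the multiplicity in $\bar C$ of the component containing $\beta$.

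\begin{corollary}\label{cor-limit}
Suppose that $q\in\PP^2(k)$ lies on no line contained in $\bar C$. Let $e(q)$ be the multiplicity in $\bar C^*$ of the line dual to $q$. Then the part of $Z^*-Z$ that reduces to $q$ has degree
\[
(m-9)\,e(q)+\sum_{\beta\text{ at }q}n_\beta\,\varepsilon_\beta .
\]
\end{corollary}

\begin{proof}
Let $U\subset X^{\mathrm{an}}$ be the preimage of the residue class of $q$. Choose a semistable model of $X$ to which $p$ extends. The ends of $U$ are the pairs $(x,\nu)$ such that $X_x$ is a noncontracted component and $\bar p(\nu)=q$. By hypothesis, $\Phi_x=\Phi$ for these $x$.

If $\nu$ lies over $\beta$ with ramification index $i$, then $\varepsilon_\nu=i\varepsilon_\beta$. The indices over $\beta$ add up to $n_\beta$, since the special fibre pushes forward to $\bar C$.

Take $\lambda$ and $z$ with general reductions. By the slope formula, the divisor of the function $h$ in \eqref{eq-h} has degree $\sum\varepsilon_\nu$ on $U$. The section $\langle\lambda,p\rangle$ has no zero on $U$. After extending scalars, $\langle\gamma,z\rangle/\langle\gamma,o\rangle$ has slope zero at every end. So $\langle\gamma,z\rangle$ has as many zeros on $U$ as $\langle\gamma,o\rangle$, and this number is $e(q)$ by Lemma \ref{lem-count} below.
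\end{proof}

\subsection{Tangents through a generic point}\label{sec-key}

We now prove Proposition \ref{prop-key}, with the notation of Subsection \ref{sec-generic}. The first lemma says that projection from $o$ preserves the distances between the $r_i$, even though these points depend on $o$.

\begin{lemma}\label{lem-distance}
Let $z$ be a primitive vector that is either defined over $K$ or equal to some $r_j$. Then $\val\det(o,r_i,z)=\delta(r_i,z)$.
\end{lemma}

\begin{proof}
Put $u=\det(o,r_i,z)$. Clearly $\val u\ge\delta(r_i,z)$.

Differentiating $f(r_i)=0$ shows that $\partial_nr_i$ lies in the span of $o$ and $r_i$. The coefficients are integral, because $\partial_nr_i$ is integral and $o\wedge r_i$ is primitive. Hence $\det(o,\partial_nr_i,z)$ is an integral multiple of $u$. The same holds for $\det(o,r_i,\partial_nz)$.

It follows that $\det(e_n,r_i,z)$ differs from $\partial_nu$ by an integral multiple of $u$. By Lemma \ref{lem-derivation}, its valuation is at least $\val u$. These three determinants are the coordinates of $r_i\wedge z$.
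\end{proof}

\begin{lemma}\label{lem-count}
A rational ball $\bb$ contains exactly $e(\bb)$ of the points $r_i$.
\end{lemma}

\begin{proof}
Write $\bb=\bb(e_3,s)$. By Lemma \ref{lem-distance}, $r_i\in\bb$ exactly when the third coordinate of $\ell_i$ has valuation greater than $s$. The lines through $o$ with this property are
\[
\ell(\xi)=\bigl(o_2,\ -o_1-t^s\xi\,o_3/o_2,\ t^s\xi\bigr),\qquad\val\xi>0 .
\]
Write the reduction of $f^*$ in $\Phi_\bb$ as the product of the $e(\bb)$-th power of the third variable and a form $G$. Then $G(\bar o_2,-\bar o_1,0)\ne0$. So the reduction of the polynomial $f^*(\ell(\xi))$ vanishes to order $e(\bb)$ at $\xi=0$, and this is its number of roots of positive valuation.
\end{proof}

The next lemma deals with parallel sheets.

\begin{lemma}\label{lem-sheets}
For every $i$,
\[
\sum_{j\ne i}\delta(r_i,r_j)-\val\nabla f(r_i)=-v_\Phi(f)+\int_0^{\rho_i}(e-\mu)\bigl(\bb(r_i,s)\bigr)\,ds .
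\]
\end{lemma}

\begin{proof}
Put $\rho=\rho_i$. In a suitable basis of $\Phi$, we have $r_i=(t^\rho x_0,t^\rho y_0,1)$ with $x_0,y_0$ integral and $\bar x_0\notin k$. The polynomial
\[
g(x,y)=t^{-A}f(t^\rho x,t^\rho y,1),\qquad A=v_\Phi(f)+\int_0^\rho\mu\bigl(\bb(r_i,s)\bigr)\,ds,
\]
is primitive. In the coordinates $(x,y)$, the ball $\bb_0=\bb(r_i,\rho)$ is the residue class of $(x_0,y_0)$.

Whenever $\val u>0$, the residue of $x_0+u$ is transcendental over $k$, and $x_0+u$ is transcendental over $K$. So $g(x_0+u,y)$ is a primitive polynomial in $y$ with simple roots, and its reduction does not depend on $u$. Let $y_0,y_1,\dots,y_n$ be the roots of $g(x_0,y)$ with residue $\bar y_0$, and put $\eta_q=\val(y_q-y_0)>0$ for $q\geq1$. Then
\begin{equation}\label{eq-gy}
\val g_y(x_0,y_0)=\eta_1+\dots+\eta_n .
\end{equation}

\emph{The sheets.} By Lemma \ref{lem-derivation}, a unit multiple $\partial$ of some $\partial_j$ satisfies $\partial x_0=1$. The series
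\[
Y_q(u)=\sum_{l\ge0}\frac{\partial^ly_q}{l!}\,u^l
\]
have integral coefficients and satisfy $g(x_0+u,Y_q(u))=0$. They converge for $\val u>0$ over the completion of $\tK$. The product $\prod_q(y-Y_q(u))$ divides $g(x_0+u,y)$, whose roots are simple. So the graphs of the $Y_q$ are pairwise disjoint, and by counting roots they cover $C\cap\bb_0$.

In particular, $Y_q-Y_0$ has no zero on the open unit disc. By its Newton polygon, all its coefficients have valuation at least $\eta_q$, and all its values on the disc have valuation exactly $\eta_q$.

\emph{The tangents.} The tangent to the $q$-th graph at $u$ passes through $o$ exactly when
\[
T_q(u)=\bigl(o_2-t^\rho o_3Y_q(u)\bigr)-Y_q'(u)\bigl(o_1-t^\rho o_3(x_0+u)\bigr)
\]
vanishes. We have $T_0(0)=0$ and $T_0'(0)=-\partial^2y_0\cdot(o_1-t^\rho o_3x_0)$. We claim that both factors are units.

If the second is not a unit, then $\rho=0$, and $T_0(0)=0$ gives $\bar o=\bar r_i$, which is impossible. Suppose that the first is not a unit. Since $\bar y_0$ is algebraic over $k(\bar x_0)$, we get $\bar y_0=c_1\bar x_0+c_2$ with $c_1,c_2\in k$. Reducing $T_0(0)=0$ then gives a nontrivial linear relation over $k$ among the $\bar o_j$, which is also impossible.

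The coefficients of $T_q-T_0$ have valuation at least $\eta_q$. Hence $T_q$ has exactly one zero $u_q$ in the open disc, and $\val u_q\ge\eta_q$. Thus each graph contains exactly one of the $r_j$. The distance of this point from $r_i$ is given by
\[
\delta(r_i,r_j)=\rho+\min\{\val u_q,\ \val(Y_q(u_q)-y_0)\}=\rho+\eta_q ,
\]
because $\val(Y_q(u_q)-Y_0(u_q))=\eta_q$ and $\val(Y_0(u_q)-y_0)\ge\val u_q$.

\emph{The cancellation.} For $s<\rho$ the ball $\bb(r_i,s)$ is rational. Lemma \ref{lem-count} and the last formula give
\[
\sum_{j\ne i}\delta(r_i,r_j)=\int_0^\rho\bigl(e(\bb(r_i,s))-1\bigr)\,ds+\eta_1+\dots+\eta_n .
\]
At $(x_0,y_0)$ we have $g_x=-\partial y_0\cdot g_y$. Together with Euler's relation and \eqref{eq-gy}, this gives
\[
\val\nabla f(r_i)=A-\rho+\eta_1+\dots+\eta_n .
\]
Subtracting the two equations proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
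For each $j$, there is a scalar $\alpha_j$ with $r_i\wedge\partial_jr_i=\alpha_j\ell_i$ and $\ell_i\wedge\partial_j\ell_i=\kappa\alpha_jr_i$. By \eqref{eq-depth}, we have $\min_j\val\alpha_j=\rho_i$. The line $\bar\ell_i$ contains $\bar o$, so it is not defined over $k$. Hence $\ell_i$ has depth zero in the dual plane, and the dual of \eqref{eq-depth} gives $\min_j\val(\kappa\alpha_j)=0$. Thus $\val\kappa=-\rho_i$.

Differentiating \eqref{eq-factor} with respect to $w$ at $w=r_i$ gives
\[
\theta^*=-c_o\prod_{j\ne i}\det(o,r_j,r_i).
\]
By Lemma \ref{lem-distance}, $\val\theta^*=v_\Phi(f^*)+\sum_{j\ne i}\delta(r_i,r_j)$. We also have $\val\theta=\val\nabla f(r_i)$. The formula for $\sigma=\theta^*/(\theta\kappa^3)$ now follows from Lemma \ref{lem-sheets}.
\end{proof}

\section{Lifting bitangent lines}\label{sec-lines}

For a divisor $E=\sum n_qq$ on $X$, let
\[
E^\gamma(w)=\prod_q\langle\gamma(q),w\rangle^{n_q}
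\]
be the product of its tangent lines. It is defined up to a factor in $K^\times$. We write $\doteq$ for equality of two functions of the frame up to an additive constant.

\begin{theorem}\label{thm-lines}
For every irreducible plane curve $C$ of degree $d\ge2$,
\begin{align*}
v_\Phi\bigl((Z^*-Z)^\gamma\bigr)&\doteq(2m-d)\,v_\Phi(f^*)-(m+d-9)\,v_\Phi(f)+\int_\Phi e\,(e-\mu+3)\,d\bb,\\
v_\Phi\bigl((R^*-R)^\gamma\bigr)&\doteq-3\,v_\Phi(f)-\int_\Phi e\,d\bb .
\end{align*}
The integrands are supported on a tree of finite length with at most $m$ leaves besides its root. If $C$ is smooth, then $(Z^*-Z)^\gamma$ is the square of the product $B$ of the bitangents, and $e=\mu-\chi$.
\end{theorem}

Here $\chi(\bb)$ is the Euler characteristic of the wide open curve $p^{-1}(\bb)$. A connected component of genus $g$ with $n$ ends contributes $2-2g-n$.

\begin{proof}
By Lemma \ref{lem-count}, the rational balls with $e>0$ are the $\bb(r_i,s)$ with $s<\rho_i$. This proves the claim about the support. It also shows that, for any function $Q$,
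\[
\sum_i\int_0^{\rho_i}Q\bigl(\bb(r_i,s)\bigr)\,ds=\int_\Phi e\,Q\,d\bb .
\]
Summing Proposition \ref{prop-key} over $i$, we obtain
\begin{align*}
\sum_i\val\sigma(r_i,\ell_i)&=m\bigl(v_\Phi(f^*)-v_\Phi(f)\bigr)+\int_\Phi e\,(e-\mu+3)\,d\bb,\\
\sum_i\val\kappa(r_i,\ell_i)&=-\int_\Phi e\,d\bb .
\end{align*}
The two formulas now follow from Lemma \ref{lem-reciprocity} below, with $(a,b)=(9-d,m-9)$ and $(a,b)=(-3,3)$.

Let $C$ be smooth. In the frame $\Phi_\bb$, the direction from $(0:0:1)$ to $\bar o$ is transcendental, so it is not in the tangent cone of $\bar C$. Projection from $o$ therefore maps $C\cap\bb$ to an open disc, finitely and with degree $\mu(\bb)$. It is simply ramified at the $e(\bb)$ points $r_i\in\bb$ and unramified elsewhere. There is no wild ramification in residue characteristic zero, so the Riemann--Hurwitz formula for wide open curves \cite{CTT} gives $\chi=\mu-e$.
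\end{proof}

\begin{lemma}\label{lem-reciprocity}
Let $\psi$ be a nonzero rational section of $L^a\otimes M^b$, with divisor $E$. Then
\[
v_\Phi(E^\gamma)\doteq\sum_i\val\psi(r_i,\ell_i)+a\,v_\Phi(f)+(a+b)\,v_\Phi(f^*).
\]
\end{lemma}

\begin{proof}
Both sides are additive under products of sections. So it suffices to treat a rational function, a section $\langle\gamma,z\rangle$, and a section $\langle\lambda,p\rangle$. Fix a general $z\in K^3$, and put $g=\langle\gamma,o\rangle/\langle\gamma,z\rangle$. We write $\sim$ for equality up to a factor in $K^\times$ that does not depend on $\Phi$.

If $\psi$ is a rational function, Weil reciprocity for $\psi$ and $g$ gives $E^\gamma(o)\sim\prod_i\psi(r_i)$, as required.

If $\psi=\langle\gamma,z\rangle$, then $E^\gamma(o)\sim f^*(o\wedge z)=c_o\prod_i\langle\ell_i,z\rangle$. The claim follows from \eqref{eq-factor}.

If $\psi=\langle\lambda,p\rangle$, apply Weil reciprocity to $g$ and $h=\det(o,z,p)/\langle\lambda,p\rangle$. The product of $\det(o,z,p)$ over the zeros of $g$ is $\pm f^*(o\wedge z)/c_o$. Over the poles of $g$, it is a constant multiple of $f^*(o\wedge z)$. Hence
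\[
h(\ddiv g)\sim\Bigl(c_o\prod_i\langle\lambda,r_i\rangle\Bigr)^{-1}.
\]
The zeros of $h$ are the points $o+\xi z$ of $C$, and $g$ takes the value $-\xi$ at such a point. The product of these values is $f(o)/f(z)$, so $g(\ddiv h)\sim f(o)/E^\gamma(o)$. We conclude that $E^\gamma(o)\sim f(o)\,c_o\prod_i\langle\lambda,r_i\rangle$, and we take valuations.
\end{proof}

Let $u_1=(1,0)$, $u_2=(0,1)$ and $u_3=(-1,-1)$. For a piecewise linear function $\varphi$ on $\RR^2$, put
\[
\square\varphi=\sum_{i=1}^3\bigl(D_{-u_i}\varphi-D_{u_i}\varphi\bigr),
\]
where $D$ denotes the one-sided directional derivative.

\begin{corollary}
Let $C$ be smooth. The tropical line with vertex $P$ lifts to exactly $\frac12\square\varphi(P)$ bitangents, counted with multiplicity, where
\[
\varphi(P)=d(2d-3)\,v_P(f^*)-(d^2-9)\,v_P(f)+\int_P(\mu-\chi)(3-\chi)\,d\bb .
\]
\end{corollary}

\begin{proof}
Let $\ell$ be a linear form. By \eqref{eq-trop}, applying $\square$ to $P\mapsto v_P(\ell)$ gives $1$ at the vertex of its tropicalization and $0$ elsewhere. Sum this over the factors of $B$.
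\end{proof}

\begin{remark}
The other terms in Theorem \ref{thm-lines} are also determined by $\mu$ and $\chi$ when $C$ is smooth. For $\bb=\bb(z,s)$, integrating along the balls around $z$ gives
\[
v_{\Phi_\bb}(f)-v_\Phi(f)=\int_0^s\bigl(\mu-\tfrac{2d}3\bigr),\qquad
v_{\Phi_\bb}(f^*)-v_\Phi(f^*)=\int_0^s\bigl(\mu-\chi-\tfrac m3\bigr).
\]
Any two frames are joined by two such moves. So the equation of the dual curve is not needed.
\end{remark}

\section{Singular and multiple curves}\label{sec-examples}

In this section $C$ is smooth.

\subsection{Nodes, cusps and tacnodes}

Suppose that $d\geq4$ and that $\bar C$ is a general curve with one node, one cusp or one tacnode $q$. Corollary \ref{cor-limit} gives the following numbers of tangency points reducing to $q$.
\[
\begin{array}{l|c|c|c|c|c|c|c}
&\text{branches}&e(q)&(a,b)&w&w^*&\varepsilon&\text{tangency points}\\\hline
\text{node}&2&2&(1,2)&3&6&3&2(m-6)\\
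\text{cusp}&1&3&(2,3)&6&12&9&3(m-6)\\
\text{tacnode}&2&4&(1,2)&4&12&8&4(m-5)
\end{array}
\]
For quartics these numbers are $12$, $18$ and $28$, in agreement with the multiplicities in \cite{CS}.

The skeleton carries finer information. Suppose that $C$ has the local equation $xy=t$ at a node. At the midpoint of the corresponding edge, we have $\bar f=z^{d-2}(xy-z^2)$, which has width $0$. The form $\bar f^*$ is the product of the dual conic, a monomial, and $m-6$ binomials of width $2$, one for each tangent from the node. By Corollary \ref{cor-edge}, all $2(m-6)$ tangency points retract to the midpoint. This agrees with the position and the local multiplicity $2$ found for overlapping edges in \cite{LM}.

\subsection{A comprehensive example with parallel sheets}

Let $f=g^n+th$ with $n\ge2$. Here $G=V(g)$ is a general complex curve of degree $c\ge2$, and $h$ is a general form of degree $d=nc$. Then $\bar C=nG$, so $C$ consists of $n$ parallel sheets away from the $cd$ points $q_j$ of $G\cap V(h)$.

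The residue class of $q_j$ meets $C$ in a disc, so $e(q_j)=n-1$. By comparing degrees, $\bar C^*$ consists of $nG^*$ and the lines dual to the $q_j$, each taken $n-1$ times. See \cite{EMS} for such limits of dual curves. Corollary \ref{cor-limit} gives:
\[
\begin{array}{l|c|c|c|c}
\text{point of }G&(a,b)&w&w^*&\text{tangency points}\\\hline
\text{contact point of a bitangent}&(1,2)&2n&3n&n^2\\
\text{flex}&(1,3)&3n&6n&3n(n-1)\\
\text{contact point of a tangent from }q_j&(1,2)&2n&3n-1&n(n-1)\\
q_j&(1,2)&2n&4n-2&(n-1)(m-9+2n)\\
\text{any other point}&(1,2)&2n&2n&0
\end{array}
\]
For a double cubic the total is $9\cdot6+72\cdot2+18\cdot25=2\cdot324$, as it must be for a sextic.

To illustrate Theorem \ref{thm-lines}, let $g=xz-y^2$, with $q_1=(0:0:1)$ and $q_2=(1:0:0)$. We count the bitangents that reduce to the chord $y=0$. Consider the frames $(e_1,t^se_2,e_3)$ for small $s\ge0$.

For $s=0$, the tree consists of $4n$ segments of length $1/(n-1)$, on which $(e,\mu)=(n-1,n)$. For $s>0$, it changes in two ways.
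\begin{itemize}
\item A segment of length $s$ appears at $(0:1:0)$, with $(e,\mu)=(e_0,d)$, where $e_0=m-2n+2$. The segments of $q_3,\dots,q_{4n}$ are attached to its end.
\item The segments of $q_1$ and $q_2$ become shorter by $s$, and each splits into $n-1$ branches. On each branch, $(e,\mu)=(1,n)$ for a length $s$, and then $(e,\mu)=(1,2)$ for a length $s$. This is read off from the local equation $u^n+t(c_1y+c_2u+\cdots)=0$ at $q_1$, where $u=x-y^2$ and $c_1,c_2$ are units.
\end{itemize}
Let $n_0$ be the multiplicity of the chord in $\bar B$. Differentiating Theorem \ref{thm-lines} at $s=0$ gives
\begin{multline*}
2n_0-\tfrac23\deg B=d(2d-3)\bigl(2n-2-\tfrac{2m}3\bigr)+\tfrac d3(d^2-9)\\
+e_0(e_0-d+3)+2(n-1)(4-n).
\end{multline*}
This simplifies to $n_0=(n-1)^2$. For $n=2$ we recover the classical fact that the $28$ bitangents tend to the $\binom82$ chords.

\subsection{Further study}

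The characteristic of the residue field is used in Lemma \ref{lem-derivation}, in the Wronskians, and in the Taylor series of Lemma \ref{lem-sheets}. It would be interesting to find the wild correction terms in small residue characteristic.

Our formulas are local because the distances $\eta_q$ between parallel sheets cancel. We expect that these distances are needed in order to match the two tangency points of each bitangent on a skeleton. Real lifts depend in addition on signs \cite{LM,CM}, and we do not know a real version of Theorem \ref{thm-points}.

\end{document}
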